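\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cj}[2]{{}^{#1}#2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of the ISR property]{A characterization of invariant subalgebra rigidity for countable groups}
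\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the countable groups with the ISR (invariant subalgebra rigidity) property. The criterion consists of one condition on centralizers and three conditions on the actions of the group on the duals of its abelian normal subgroups. As an application we obtain a finitely presented metabelian ICC group with the ISR property. We also show that the ISR property is not Borel, even among locally finite groups, and that it passes to finite direct products of infinite groups.
\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ acts by conjugation on its von Neumann algebra $L(G)$. The fixed points of this action form the centre of $L(G)$, and Murray and von Neumann showed that the centre is trivial exactly when $G$ is ICC. Invariant von Neumann subalgebras are much harder to describe than fixed points. Following work of Alekseev and Brugger \cite{AB}, Kalantar and Panagopoulos \cite{KP} proved for higher rank lattices that each invariant subalgebra equals $L(N)$ for a normal subgroup $N$. Amrutam and Jiang \cite{AJ} named this the \emph{ISR property}.

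The property has since been established class by class. It holds for ICC acylindrically hyperbolic groups \cite{CDS}, for the finitary symmetric group \cite{JZ}, and for various groups with well understood characters \cite{DJ}. Recently Amrutam, Klisse and Pagliero \cite{AKP} proved it for finite products of mixed identity-free groups, which include finitely generated amenable groups; see also \cite{AGHJ}. For several groups without the property all invariant subalgebras have been listed \cite{ADJS,JLi,JLiu,JX}.

Abelian normal subgroups are a basic source of further invariant subalgebras \cite[Example~3.5]{AJ}. Nevertheless Amrutam, Dudko, Jiang and Skalski \cite[Theorem~A]{ADJS} found an amenable ISR group with an infinite abelian normal subgroup, the locally finite group $S(2^\infty)\ltimes\widetilde C(X;\Z_2)$. They showed that the similar groups $GL(\infty,\F_2)\ltimes\F_2^\infty$ and $\Z_2\wr\Z$ are not ISR, and remarked on the apparent difficulty of finding a criterion comparable to the ICC condition.

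Our main result is a criterion valid for all countable groups. If $A$ is an abelian normal subgroup of $G$, then $G$ acts on the dual group $\widehat A$ and preserves its Haar measure. A measurable factor of this action is \emph{algebraic} if it is given by the restriction map $\widehat A\to\widehat B$ for a subgroup $B\le A$ normal in $G$. We write $\U(A)$ for the group of measurable functions $\widehat A\to\T$ modulo null sets. It contains $A$, and it contains $\U(B)$ for $B\le A$.

\begin{thmx}\label{thm:A}
A countable group $G$ has the ISR property if and only if
\begin{itemize}
\item[(R1)] for every $N\trianglelefteq G$, each element of $G$ with finitely many $N$-conjugates centralizes $N$,
\end{itemize}
and the following hold for every abelian normal subgroup $A$ of $G$:
\begin{itemize}
\item[(R2)] every factor of $G\curvearrowright\widehat A$ is algebraic;
\item[(R3)] every $G$-equivariant measurable map from $\widehat A$ to the space of subgroups of $C_G(A)/A$ is almost everywhere constant;
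\item[(R4)] if $B\le A\le N\le C_G(A)$ are normal in $G$, and $\theta\colon N\to\U(A)/\U(B)$ is a $G$-equivariant homomorphism extending the natural map on $A$, then $\theta(N)=\theta(A)$.
\end{itemize}
\end{thmx}

None of the four conditions can be omitted (Proposition \ref{prop:indep}). Condition (R2) is vacuous for $A=\{e\}$, and (R3), (R4) are vacuous when $A$ is trivial or self-centralizing. For instance, let $\Gamma$ act faithfully and irreducibly on an infinite $\F_2$-vector space $V$. Then $\Gamma\ltimes V$ is ISR exactly when $\gamma-1$ has infinite rank for all $\gamma\neq e$ and $\Gamma\curvearrowright\widehat V$ has no proper non-trivial factor (Example \ref{ex:irr}). This contains \cite[Theorem~A]{ADJS}, and no classification of characters is needed.

The criterion also lets us replace the example of \cite{ADJS}, which is neither finitely generated nor solvable, by a much smaller one.

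\begin{thmx}\label{thm:B}
Let $\Z^2$ act on the ring $\F_2[x^{\pm1},(1+x)^{-1}]$ through multiplication by $x$ and $1+x$. The finitely presented metabelian group $\Z^2\ltimes\F_2[x^{\pm1},(1+x)^{-1}]$ has the ISR property.
\end{thmx}

One might hope to replace (R2)--(R4) by a condition which, like ICC or (R1), can be tested on elements of the group. Any condition built from group equations by negation, quantifiers over elements, and countable conjunctions and disjunctions defines a Borel class of groups. Our third result therefore rules this out. Let $\mathbf F$ be the free group of countably infinite rank.

\begin{thmx}\label{thm:C}
In the compact space of normal subgroups $R\trianglelefteq\mathbf F$, the set of those $R$ for which $\mathbf F/R$ is locally finite and has the ISR property is not Borel. In particular, the ISR property is not Borel.
\end{thmx}

Finally, the question whether the ISR property passes to finite direct products is raised in \cite{AGHJ}. We show that it does when the factors are infinite (Proposition \ref{prop:prod}).

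As in \cite{AJ,ADJS}, the proof of Theorem \ref{thm:A} starts by comparing Fourier coefficients in a commutation relation. We conjugate one of the two commuting elements along an ultrafilter. This is related to the ultrapower method of \cite{AKP}, but there the conjugate becomes free from $G$, which is impossible in the presence of abelian normal subgroups. We obtain instead a matching between supports (Lemma \ref{lem:match}). Conditions (R1)--(R3) turn this matching into commutation with generic conjugates, and a group-theoretic argument (Proposition \ref{prop:generic}) then gives commutation with all conjugates. The last step uses the inner parts of the automorphisms $\operatorname{Ad}g$, an idea present in \cite{AB,CDS}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and proves the matching lemma. Theorem \ref{thm:A} is proved in Section \ref{sec:main}, Theorem \ref{thm:B} in Section \ref{sec:meta}, and Theorem \ref{thm:C} in Section \ref{sec:borel}. Section \ref{sec:remarks} deals with the independence of the four conditions and with direct products.

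\section{Preliminaries on invariant subalgebras and generic conjugates}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item Discrete groups are countable, and von Neumann subalgebras are unital. We regard $G$ as a group of unitaries in $L(G)$, and $\tau$ is the canonical trace. Commutants $\M'$ are taken inside $L(G)$.
\item We put $\cj gx=gxg^{-1}$, $\cj Hx=\{\cj hx:h\in H\}$ and $[a,b]=aba^{-1}b^{-1}$.
\item For $x\in L(G)$ we put $x_g=\tau(g^{-1}x)$ and $\supp x=\{g:x_g\ne0\}$. For a subalgebra, $\supp\M$ is the union of the supports of its elements.
\item For an abelian normal subgroup $A$ we identify $L(A)$ with $L^\infty(\widehat A)$, so that $\cj g{1_U}=1_{gU}$. Factors of $G\curvearrowright\widehat A$ are the invariant subalgebras of $L(A)$, and the algebraic ones are the algebras $L(B)$. The annihilator of $D\subseteq A$ is $D^\perp$.
\item A family of subgroups $H_\chi$ is measurable if each set $\{\chi:g\in H_\chi\}$ is measurable. Equivariance is understood almost everywhere.
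\end{itemize}

Let $\M\subseteq L(G)$ be an invariant subalgebra and let $E$ be the trace-preserving conditional expectation onto it. Then $E$ commutes with conjugation by $G$. For $x\in\M$ and $g\in G$ we have
\begin{equation}\label{eq:E}
x_g=\tau(E(g)^*x),\qquad E(g)x=E(gx)=\cj gx\,E(g).
\end{equation}
Thus $\supp\M=\{g:E(g)\neq0\}$, and $g\in\supp E(g)$ for every $g$ in this set. Moreover $g^{-1}E(g)$ and $E(g)g^{-1}$ lie in $\M'$, so $E(g)^*E(g)$ and $E(g)E(g)^*$ are central in $\M$.

We need two facts about permutation groups, for which see \cite{N76} and \cite{N75} respectively. A permutation is \emph{finitary} if it moves only finitely many points.

\begin{lemma}[P.~M.~Neumann]\label{lem:neumann}
Let a group $H$ act on a set.
\begin{itemize}
\item[(1)] If $X,Y$ are finite subsets and all points of $X$ have infinite orbits, then $hX\cap Y=\varnothing$ for some $h\in H$.
\item[(2)] If $H$ acts by finitary permutations and satisfies a non-trivial law, for instance if it has finite exponent, then all its orbits are finite.
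\end{itemize}
\end{lemma}

Let $G$ be an infinite ICC group. By Lemma \ref{lem:neumann}(1) the sets $\{g:\cj gF\cap F=\varnothing\}$, with $F\subseteq G\setminus\{e\}$ finite, generate a proper filter on $G$. It is invariant under translations and inversion.

\begin{definition}
A statement holds for \emph{generic} $g$ if it holds on a member of this filter. An ultrafilter on $G$ is \emph{generic} if it contains this filter.
\end{definition}

A statement holds for generic $g$ if and only if it holds $\omega$-almost everywhere for every generic ultrafilter $\omega$. For such an $\omega$ and $s,t\in G$,
\begin{equation}\label{eq:gen}
\cj gs=t\ \text{ for $\omega$-a.e.\ }g\quad\Longrightarrow\quad s=t=e.
\end{equation}
Hence, given $\omega$ and $a,b\in G$, there is at most one pair $(a',b')\in G^2$ such that
\begin{equation}\label{eq:match}
a\cdot\cj gb=\cj g{b'}\cdot a'\qquad\text{for $\omega$-a.e.\ }g.
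\end{equation}
We call it the \emph{match} of $(a,b)$. Again by \eqref{eq:gen}, the partial map $b\mapsto b'$ is injective for fixed $a$, and the partial map $a\mapsto a'$ is injective for fixed $b$.

\begin{lemma}\label{lem:match}
Let $G$ be an infinite ICC group and $\omega$ a generic ultrafilter. Suppose that $x\in L(G)$ commutes with all $G$-conjugates of $y\in L(G)$. Then each $(a,b)\in\supp x\times\supp y$ has a match, and
\[x_{a'}y_{b'}=x_ay_b,\qquad |x_{a'}|=|x_a|,\qquad |y_{b'}|=|y_b|.\]
For fixed $a\in\supp x$ the map $b\mapsto b'$ is a permutation of $\supp y$.
\end{lemma}

\begin{proof}
For arbitrary $x,y\in L(G)$, the coefficient of $x\cdot\cj gy$ at $a\cdot\cj gb$ tends along $\omega$ to $x_ay_b$. The coefficient of $\cj gy\cdot x$ at the same element tends to $x_{a'}y_{b'}$ if the match exists, and to $0$ otherwise. Indeed, for finitely supported $x,y$ this follows from \eqref{eq:gen}. The general case follows by approximation, since all coefficients of these products are bounded by $\|x\|_2\|y\|_2$. Under our hypothesis we obtain the existence of the match and the first equality.

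Suppose that $|x_{a'}|\ne|x_a|$ for some pair in $\supp x\times\supp y$, and choose such a pair with $|x_a|$ maximal. For each $b\in\supp y$ the injection $s\mapsto s'$ then permutes the finite set $\{s:|x_s|>|x_a|\}$. Therefore $|x_{a'}|\le|x_a|$, and so $|y_{b'}|\ge|y_b|$, for every $b\in\supp y$. The injection $b\mapsto b'$ thus permutes each finite set $\{b:|y_b|\ge r\}$, $r>0$. It follows that $|y_{b'}|=|y_b|$ and $|x_{a'}|=|x_a|$ for every $b$, a contradiction. The last assertion holds because $b\mapsto b'$ permutes each non-zero level set of $b\mapsto|y_b|$.
\end{proof}

\section{Countable groups with the ISR property}\label{sec:main}

We begin with the easier implication of Theorem \ref{thm:A}.

\begin{proposition}\label{prop:nec}
A group $G$ with the ISR property satisfies \textup{(R1)--(R4)}.
\end{proposition}

\begin{proof}
If $\cj Ng$ is finite, the sum of its elements belongs to the invariant algebra $L(N)'$. This algebra comes from a subgroup, so it contains $g$. This gives (R1), and (R2) is immediate.

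Let $\chi\mapsto H_\chi/A$ be as in (R3). For $g\in C_G(A)$ let $q_g\in L(A)$ be the indicator function of $\{\chi:g\in H_\chi\}$. We have $q_gq_h\le q_{gh}$, $q_{g^{-1}}=q_g=q_{ga}$ for $a\in A$, and $\cj k{q_g}=q_{kgk^{-1}}$ for $k\in G$. Hence the weakly closed span of the spaces $gq_gL(A)$ is an invariant subalgebra, for which $E(g)=gq_g$. The ISR property forces $q_g\in\{0,1\}$, which proves (R3).

Let $\theta$ be as in (R4). The unitaries $g\bar f$, with $g\in N$ and $f\in\theta(g)$, form a $G$-invariant group. Those supported in $gA$ form one coset $g\bar f\,\U(B)$. So the elements of the generated von Neumann algebra which are supported in $gA$ form the space $g\bar fL(B)$. As this algebra comes from a subgroup, $ga\in g\bar fL(B)$ for some $a\in A$. This means that $\theta(g)=\theta(a^{-1})$.
\end{proof}

For the rest of this section we assume that $G$ satisfies (R1)--(R3).

\begin{lemma}\label{lem:basic}
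Let $A$ be an abelian normal subgroup of $G$.
\begin{itemize}
\item[(1)] Either $|G|\le2$, or $G$ is an infinite ICC group.
\item[(2)] $L(N)'=L(C_G(N))$ for every $N\trianglelefteq G$.
\item[(3)] $a^2=e$ for all $a\in A$. In particular, $D^\perp$ has positive measure for finite $D\subseteq A$.
\item[(4)] $A\cap\supp\M\subseteq\M$ for every invariant subalgebra $\M$.
\item[(5)] Let $a\in C_G(A)$ and let $U\subseteq\widehat A$ have positive measure. For a.e.\ $\chi$ there is a finite set $X\subseteq G$ such that
\[a\in A\langle\cj ha:h\in X\rangle\qquad\text{and}\qquad\chi\in U_X:=\bigcap_{h\in X}hU.\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (R1) all finite conjugacy classes lie in the centre $Z$. Suppose $Z\ne\{e\}$. Since $G$ acts trivially on $\widehat Z$, every measurable map on $\widehat Z$ with values in $\{Z/Z,G/Z\}$ is equivariant, so (R3) gives $G=Z$. If $|G|>2$, a subset of $\widehat G$ of measure different from $0,\frac12,1$ generates a non-algebraic factor.

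(2) The coefficients of an element of $L(N)'$ are square summable and constant on $N$-orbits. Now apply (R1).

(3) The even functions on $\widehat A$ form a factor containing every $a+a^{-1}$ (cf.\ \cite[Example~3.5]{AJ}). By (R2) it contains every $a\in A$.

(4) Put $C=C_G(A)$ and $A_1=C_G(C)$. Then $A_1$ is the centre of $C$, so it is an abelian normal subgroup containing $A$. Being equivariant, $E$ preserves $L(C)'=L(A_1)$. Its restriction to $L(A_1)$ is thus the expectation onto $\M\cap L(A_1)$, which equals some $L(B)$ by (R2). Hence $E(a)\in\{0,a\}$ for $a\in A$.

(5) The family $H_\chi=A\langle\cj ha:h\in G,\ \chi\in hU\rangle$ is measurable and equivariant, and $a\in H_\chi$ for $\chi\in U$. By (R3), $a\in H_\chi$ almost everywhere.
\end{proof}

Groups of order at most $2$ clearly have the ISR property, so from now on $G$ is infinite and ICC. The next proof adapts the classical argument for Dietzmann's lemma.

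\begin{lemma}\label{lem:finitary}
If $r\in G$ commutes with all but finitely many elements of a conjugacy class $\Omega$, then it commutes with all of them.
\end{lemma}

\begin{proof}
Let $X\subseteq\Omega$ be the finite set of elements not commuting with $r$, and suppose $d\in X$. Put $D=\langle\Omega\rangle$. Elements of $\Omega\setminus X$ commute with $r$ and so normalize $X$. Hence $\{\cj yd:y\in\Omega\cup\Omega^{-1}\}$ is finite. By conjugation the same holds at every point of $\Omega$. Induction on word length shows that $\{\cj sd:s\in\cj Gc\}$ is finite for each $c\in D$.

Take $c=[r,y]$ with $y\in D$, and put $\Sigma=\cj Gc$ and $C=C_G(d)$. As $c$ acts finitarily on $\Omega$, there is $n\ge1$ such that $s^n$ centralizes $\Omega$ for all $s\in\Sigma$. By the first paragraph, $\Sigma C=s_1C\cup\dots\cup s_kC$ for some $s_i\in\Sigma$. Since $C\Sigma=\Sigma C$, the set $\Sigma^\ell C$ is the union of the cosets $s_{i_1}\cdots s_{i_\ell}C$. If $\ell\ge kn$, some $s_i$ occurs at least $n$ times in such a product. Move $n$ of its occurrences to the right end, replacing the other letters by conjugates. This shows that $\Sigma^\ell C\subseteq\Sigma^{\ell-n}C$. Since $s^{-1}$ acts on $\Omega$ as $s^{n-1}$, the $\langle\Sigma\rangle$-orbit of $d$ is finite. By (R1), $\Sigma$ centralizes $d$, and hence all of $\Omega$.

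Thus $y\mapsto[r,y]$ maps $D$ into its centre $Z(D)$, and is therefore a homomorphism. Its image is generated by the image of $X$, so it is finite by Lemma \ref{lem:basic}(3). Hence $\cj Dr$ is finite, and $r$ centralizes $D$ by (R1). This contradicts $d\in X$.
\end{proof}

The following proposition is the group-theoretic core of the proof.

\begin{proposition}\label{prop:generic}
Let $S\subseteq G$ be finite. If $\cj gS$ commutes elementwise with $S$ for generic $g$, then the normal closure $N$ of $S$ is abelian.
\end{proposition}

\begin{proof}
Put $C=C_G(S)$ and suppose that $W=\{g:\cj gS\not\subseteq C\}$ is non-empty. Note that $CW=W$. Call a finite set $F\subseteq G\setminus\{e\}$ a \emph{cover} if there is a finite $F'\subseteq G$ such that $F\cap\cj g{F'}\ne\varnothing$ for all $g\in W$. Covers exist by hypothesis, and they are non-empty. Fix a cover $F$ of least cardinality, a corresponding $F'$, and $d\in F$. Put $\Omega=\cj Gd$ and $D=\langle\Omega\rangle$.

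\smallskip\noindent
\textbf{1)} \emph{The orbit $\cj Cd$ is finite, and each $d_1\in F\setminus\{d\}$ has an infinite $C_G(d)$-orbit.}

Let $F_0$ consist of the elements of $F$ with finite $C$-orbit. Given $g\in W$, Lemma \ref{lem:neumann}(1) provides $h$ in the finite index subgroup $C\cap C_G(F_0)$ of $C$ such that $(F\setminus F_0)\cap\cj{hg}{F'}=\varnothing$. As $hg\in W$ and $h$ fixes $F_0$, the set $F_0$ meets $\cj g{F'}$. So $F_0$ is a cover, and $F_0=F$.

If $d_1$ had a finite $C_G(d)$-orbit, the set $\{\cj{g^{-1}}{d_1}:d\in\cj g{F'}\}$ would be finite. Adding it to $F'$ would show that $F\setminus\{d\}$ is a cover.

\smallskip\noindent
\textbf{2)} \emph{The group $D$ centralizes $N$ and is abelian.}

For $y\in\Omega$ let $H_y$ be generated by the sets $\cj gS$ with $y\notin\cj g{F'}$, and let $O_y$ be the $H_y$-orbit of $y$. Both depend equivariantly on $y$. Suppose that $d\notin\cj{g_i}{F'}$ for $i=1,\dots,k$. By 1) and Lemma \ref{lem:neumann}(1) there is $h\in C_G(d)$ with $F\cap\cj{hg_i}{F'}=\varnothing$ for all $i$. Then $hg_i\notin W$, so $h$ conjugates $\langle\cj{g_1}S,\dots,\cj{g_k}S\rangle$ into $C$. The orbit of $d$ under this group therefore has at most $m=|\cj Cd|$ points. Consequently $|O_d|\le m$, and so $|O_y|\le m$ for all $y\in\Omega$.

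Each $n\in N$ belongs to $H_y$ for all but finitely many $y\in\Omega$. For these $y$ the element $n$ preserves $O_y$, and $n^{m!}$ commutes with $y$. By Lemma \ref{lem:finitary}, $n^{m!}$ centralizes $\Omega$. Hence $N$ induces a finitary permutation group of finite exponent on $\{O_y:y\in\Omega\}$. Its orbits are finite by Lemma \ref{lem:neumann}(2). Thus $\cj Nd$ is finite, and (R1) gives $D\subseteq C_G(N)$. In particular $D\subseteq C$, so $\cj Dd$ is finite. By (R1) again, $D$ is abelian.

\smallskip\noindent
\textbf{3)} \emph{The set $F\setminus\{d\}$ is a cover.}

Let $d'\in F'\cap\Omega$. Apply Lemma \ref{lem:basic}(5) to the group $D$, the set $U=(F'\cap D)^\perp$ and each element of $S$, choosing $\chi$ with $\chi(d')=-1$. If $\chi\in hU$, then $d'\notin\cj h{F'}$. So there is a finite set $X_{d'}\subseteq G$ such that
\[S\subseteq D\langle\cj hS:h\in X_{d'}\rangle,\qquad d'\notin\cj h{F'}\quad(h\in X_{d'}).\]
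Let $F''$ be the union of $F'$ and the finitely many sets $\cj h{F'}$ arising in this way.

Take $g\in W$. If $d\notin\cj g{F'}$, then $F\setminus\{d\}$ meets $\cj g{F'}$. Otherwise $d=\cj g{d'}$ with $d'\in F'\cap\Omega$. Since $D\subseteq C$ and $\cj gS\not\subseteq C$, we have $gh\in W$ for some $h\in X_{d'}$. Then $F$ meets $\cj{gh}{F'}$, a set which does not contain $d$. In both cases $F\setminus\{d\}$ meets $\cj g{F''}$. This proves 3) and contradicts the minimality of $F$.
\end{proof}

\subsection*{Invariant subalgebras under conditions (R1)--(R3)}
Let $\M$ be an invariant subalgebra with expectation $E$, and let $N$ be the normal subgroup generated by $\supp\M$. Let $\PP\subseteq\M'\cap L(N)$ be another invariant subalgebra, and put $K=\langle\supp\PP\rangle\le N$. By Lemma \ref{lem:match}, every pair $(a,b)\in\supp\M\times\supp\PP$ has a match $(a',b')$ with respect to every generic ultrafilter. Call $a\in\supp\M$ \emph{tame} if $a'\in aZ(N)$ for all $b\in\supp\PP$ and all generic ultrafilters.

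\begin{lemma}\label{lem:tame}
The tame elements generate a normal subgroup $N_0$ of $G$, and $N_0\cap K$ is abelian.
\end{lemma}

\begin{proof}
Put $A=Z(N)$ and let $a$ be tame. By Lemma \ref{lem:match} with $x=E(a)$, the element $a^{-1}a'$ always lies in the finite set $D=\{z\in A:|x_{az}|=|x_a|\}$. Translates of generic ultrafilters are generic. Conjugating \eqref{eq:match}, we see that $\cj ha$ is tame for every $h\in G$, with $\cj hD$ in place of $D$. In particular $N_0$ is normal.

Fix a generic ultrafilter $\omega$. For $\chi\in\widehat A$ let $H_\chi$ be the set of $n\in N$ for which there are a permutation $\pi$ of $\supp\PP$ and elements $z_b\in\ker\chi$ such that, for each $b\in\supp\PP$,
\[n\cdot\cj gb\cdot n^{-1}=\cj g{\pi(b)}\cdot z_b\qquad\text{for $\omega$-a.e.\ }g.\]
Since $A$ is central in $N$, the set $H_\chi$ is a subgroup containing $A$. It contains $\cj ha$ whenever $\chi\in hD^\perp$. By Lemma \ref{lem:basic}(5), $a\in H_\chi$ for a.e.\ $\chi$. By \eqref{eq:gen} the elements $z_b$ attached to $n=a$ do not depend on $\chi$. They are killed by almost every character, so they are trivial.

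Passing to products and inverses, we conclude that for all $s\in N_0$, $t\in K$ and every generic $\omega$ there is $t'\in K$ with $s\cdot\cj gt\cdot s^{-1}=\cj g{t'}$ for $\omega$-a.e.\ $g$. Now let $s,t\in N_0\cap K$. Exchanging their roles and using the inverse ultrafilter, we also find $s'$ with $\cj gt\cdot s\cdot\cj g{t^{-1}}=s'$ for $\omega$-a.e.\ $g$. Hence
\[\cj g{(t't^{-1})}=[s,\cj gt]=s(s')^{-1}\qquad\text{for $\omega$-a.e.\ }g,\]
and this commutator is trivial by \eqref{eq:gen}. As $\omega$ was arbitrary, Proposition \ref{prop:generic} applies to every finite subset of $N_0\cap K$.
\end{proof}

We use this lemma twice, first for abelian algebras and then in general.

\begin{proposition}\label{prop:abelian}
If $\M$ is abelian, then $\M=L(B)$ for an abelian normal subgroup $B$.
\end{proposition}

\begin{proof}
Take $\PP=\M$, so that $K=N$. The normal subgroup $B=G\cap\M$ commutes with $\M$, so $B\subseteq Z(N)$ by Lemma \ref{lem:basic}(2).

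For $a\in\supp\M$ let $p_a$ be the largest projection in $\M$ such that $\cj ay\,p_a=yp_a$ for all $y\in\M$. It is fixed by $a$, and $ap_a\in\M'$. By \eqref{eq:E} we have $E(a)=E(a)p_a$, so $p_a\ne0$. By the equality case of the Cauchy--Schwarz inequality,
\[D_a:=\{c\in G:cp_a\in\T p_a\}=\{c\in G:|\tau(c^{-1}p_a)|=\tau(p_a)\}.\]
This is a finite subgroup contained in $\supp\M$. Lemma \ref{lem:match} with $x=ap_a$ shows that $a'\in aD_a$ for all $b\in\supp\M$ and all generic ultrafilters.

We prove $a\in B$ by induction on $|D_a|$. Let $c\in D_a\setminus\{e\}$. Then $c$ acts trivially on $\M p_a$, so $p_c\ge p_a$ and $D_c\subseteq D_a$. Moreover
\[\tau(cp_c)=\tau(E(c)p_c)=\tau(E(c))=0,\]
so $c\notin D_c$. Thus $|D_c|<|D_a|$, and $c\in B$ by induction. Hence $D_a\subseteq Z(N)$, which also holds in the base case $D_a=\{e\}$. So $a$ is tame. By Lemma \ref{lem:tame} it lies in an abelian normal subgroup, and Lemma \ref{lem:basic}(4) gives $a\in B$.
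\end{proof}

\begin{proposition}\label{prop:commutant}
For every invariant subalgebra $\M$ one has $\M'\cap L(N)=L(Z(N))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:abelian} the centre of $\M$ is $L(B)$ for an abelian normal subgroup $B$. By Lemma \ref{lem:basic}(2), $N$ centralizes $B$. Take $\PP=\M'\cap L(N)$. We show that every $a\in\supp\M$ is tame.

Fix a generic ultrafilter, $y\in\PP$ and $b\in\supp y$. Lemma \ref{lem:match} gives $x_{a'}=\lambda x_a$, where $\lambda=y_b/y_{b'}\neq0$, for every $x\in\M$ with $x_a\ne0$. Such elements span $\M$, so $E(a')=\bar\lambda E(a)$. By \eqref{eq:E}, $(\cj{a'}x-\cj ax)E(a)=0$ for all $x\in\M$. The left support of $E(a)$ is central in $\M$, so it equals $1_U$ for some $U\subseteq\widehat B$ of positive measure. Thus $c=a^{-1}a'\in N$ acts trivially on $\M1_U$.

For every finite $X\subseteq G$, the group $B\langle\cj hc:h\in X\rangle$ now acts trivially on $\M1_{U_X}$. By Lemma \ref{lem:basic}(5), $c$ acts trivially on all of $\M$. So does its normal closure, and Lemma \ref{lem:basic}(2) gives $c\in Z(N)$. Hence $a$ is tame.

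Therefore $N_0=N$, and $K$ is abelian by Lemma \ref{lem:tame}. By Lemma \ref{lem:basic}(4), $\PP=L(K)$. Since $\M\subseteq L(K)'=L(C_G(K))$, we get $K\subseteq Z(N)$. The inclusion $L(Z(N))\subseteq\PP$ is clear.
\end{proof}

Condition (R4) enters only in the last step.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Necessity is Proposition \ref{prop:nec}. Assume (R1)--(R4), let $\M$ and $N$ be as above, and put $A=Z(N)$. By Propositions \ref{prop:abelian} and \ref{prop:commutant}, $E(g)\in gL(A)$ for $g\in N$, and $\M\cap L(A)=L(B)$ is the centre of $\M$.

We claim that for every $g\in N$ there is $f\in\U(A)$ with $g\bar f\in\M$. The elements with this property form a group, so we may assume $g\in\supp\M$. The polar part of $E(g)$ is $gv\in\M$, where $v\in L(A)$ and $|v|=1_U$ for some $U\subseteq\widehat B$ of positive measure. For finite $X\subseteq G$, consider the elements $n\in N$ such that $nw\in\M$ for some $w\in L(A)$ with $|w|=1_{U_X}$. They form a subgroup containing $B$ and all $\cj hg$, $h\in X$. By Lemma \ref{lem:basic}(5), the sets $U_X$ for which this subgroup contains $g$ cover $\widehat B$ up to a null set. Patching the corresponding elements $gw$ along a countable partition of $\widehat B$ proves the claim.

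Since $\M\cap L(A)=L(B)$, the class $\theta(g)=f\,\U(B)$ is uniquely determined by $g$. It follows that $\theta$ is an equivariant homomorphism extending the natural map on $A$, and that $\ker\theta=G\cap\M$. By (R4), every $g\in N$ has the form $g=ka$ with $k\in G\cap\M$ and $a\in A$. Then $E(g)=kE(a)\in kL(B)\subseteq L(G\cap\M)$. As $E$ vanishes on $G\setminus N$, we conclude that $\M=L(G\cap\M)$.
\end{proof}

\section{A finitely presented metabelian ISR group}\label{sec:meta}

We first record the form that Theorem \ref{thm:A} takes for many semidirect products.

\begin{corollary}\label{cor:prime}
Let $A\ne\{e\}$ be an abelian normal subgroup of $G$ such that $C_G(B)=A$ for every non-trivial subgroup $B\le A$ normal in $G$. Then $G$ has the ISR property if and only if
\begin{itemize}
\item[(a)] no element of $G\setminus A$ centralizes a finite index subgroup of such a $B$, and
\item[(b)] every factor of $G\curvearrowright\widehat A$ is algebraic.
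\end{itemize}
\end{corollary}

\begin{proof}
Necessity follows from (R1) and (R2). Assume (a) and (b). Since $C_G(A)=A$, each non-trivial normal subgroup $N$ meets $A$ non-trivially. If $N$ is abelian, then $N\subseteq C_G(N\cap A)=A$ and $C_G(N)=A$. The algebras used to obtain (R2)--(R4) in Proposition \ref{prop:nec} therefore lie in $L(A)$, and these conditions follow from (b). Finally, suppose that $N\neq\{e\}$ is normal and $\cj Ng$ is finite. Then $g\in A$ by (a). The sum of the elements of $\cj Ng$ lies in $L(A)\cap L(N)'$, so $g\in L(N)'$ by (b). This is (R1).
\end{proof}

\begin{example}\label{ex:irr}
Let $\Gamma$ act faithfully and irreducibly on an infinite $\F_2$-vector space $V$. The corollary applies to $\Gamma\ltimes V$, and (a) says that $\gamma-1$ has infinite rank for $\gamma\ne e$. Condition (b) holds if the stabilizer of each $v\neq0$ has only infinite orbits on $V\setminus\{0,v\}$. Indeed, the expectation onto a factor must then send each group unitary to a multiple of itself. For $S(2^\infty)\ltimes\widetilde C(X;\Z_2)$ all these hypotheses follow from the elementary \cite[Proposition~3.1 and Lemma~3.3]{ADJS}.
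\end{example}

Now let $K$ be the additive group of the field $\F_2(x)$. We write $u_a$ for the unitary of $L(K)$ corresponding to $a\in K$, and $\sigma_\gamma$ for the automorphism induced by multiplication by $\gamma\in K^\times$. The identity $(1+x)^{2^n}=1+x^{2^n}$ underlies Ledrappier's example \cite{Led}, and identities of this kind were used by Kitchens and Schmidt \cite{KS} to prove isomorphism rigidity. We use it to verify (b).

\begin{proposition}\label{prop:led}
A von Neumann subalgebra $\M\subseteq L(K)$ invariant under the group generated by $\sigma_x$ and $\sigma_{1+x}$ equals $L(B)$ for a subgroup $B\le K$.
\end{proposition}

\begin{proof}
For $q=2^n$ the equation $x^qa+(1+x)^qb=c$ reads $x^q(a+b)=b+c$. For fixed $a,b,c$ and large $n$ it holds only if $a=b=c$. Approximating as in Lemma \ref{lem:match}, we obtain for $f,h\in\M$ that
\[\sigma_{x^q}(f)\,\sigma_{(1+x)^q}(h)\longrightarrow\sum_af_ah_au_a\quad\text{weakly}.\]
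So the coefficient functions of elements of $\M$ are closed under pointwise multiplication. They are closed under complex conjugation because $u_a^*=u_a$.

For $a\in B:=\supp\M$ let $S(a)$ be the finite set of $b$ such that $f_b=f_a$ for all $f\in\M$. These classes partition $B$, and $S(0)=\{0\}$. The projection onto $\ell^2(S(a))$ lies in the von Neumann algebra generated by the multiplications by coefficient functions, so it preserves $L^2(\M)$. Thus $\sum_{s\in S(a)}u_s\in\M$. A product of two such sums has support $S(a)+S(b)$, which must be a union of classes. Hence $B$ is a subgroup, and
\begin{equation}\label{eq:schur}
S(a+b)\subseteq S(a)+S(b),\qquad S(xa)=xS(a).
\end{equation}

Assume $B\ne\{0\}$. After replacing $\M$ by some $\sigma_\gamma(\M)$, we may assume that a non-zero class consists of polynomials. Let $V_n$ be the set of $a\in B$ such that $S(a)$ consists of polynomials of degree at most $n$. It is a subgroup and a union of classes. Take the least $n$ with $V_n\ne\{0\}$. The sum $\sum_{j\ge0}x^jV_n$ is direct. Otherwise some non-zero $a\in V_n$ would lie in $\sum_{j\ge1}x^jV_n$, all elements of $S(a)$ would be divisible by $x$ by \eqref{eq:schur}, and $x^{-1}a$ would contradict minimality. Counting dimensions gives $m\dim V_n\le m+n$ for all $m$, so $V_n=\{0,a\}$. Therefore $S(a)=\{a\}$, and $I=\{i\in K:u_i\in\M\}$ is a non-zero $\F_2[x^{\pm1}]$-submodule of $K$.

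Let $b\in B$. The module $K/I$ is torsion, and every polynomial prime to $x$ divides some $x^m+1$ with $m\ge1$. So $x^mb=b+i$ for some $m\ge1$ and $i\in I$. Then $x^mS(b)=S(b)+i$, so multiplication by $x^m$ preserves the finite set $S(b)+S(b)$. This set must be $\{0\}$. Hence $S(b)=\{b\}$ and $u_b\in\M$.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $\Gamma\le K^\times$ contain $x$ and $1+x$, and let $A\le K$ be a non-zero $\Gamma$-invariant subgroup. Then $\Gamma\ltimes A$ has the ISR property.
\end{theorem}

\begin{proof}
An element outside $A$ commutes with no non-zero element of $A$, and non-zero invariant subgroups of $A$ are infinite. So Corollary \ref{cor:prime} applies and (a) holds. Proposition \ref{prop:led} gives (b).
\end{proof}

This proves Theorem \ref{thm:B}. The group in its statement is the mod $2$ version of Baumslag's group \cite{Bau}, and it has the presentation (see \cite{GLSZ})
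\[\langle a,s,t\mid a^2=[s,t]=[a,\cj ta]=e,\ \cj sa=a\cdot\cj ta\rangle .\]

\section{A non-Borel family of locally finite groups}\label{sec:borel}

We construct groups for which only (R3) is in doubt, and make (R3) depend on a compact set of parameters. Recall that an FC-group is a group whose conjugacy classes are finite.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ and $V$ be as in Example \ref{ex:irr}, and assume that $\Gamma\ltimes V$ has the ISR property. Let $\Gamma$ act by automorphisms on a group $F$ which has no non-trivial normal FC-subgroup, and put $G=\Gamma\ltimes(V\times F)$. Then $V$ is the only non-trivial abelian normal subgroup of $G$, its centralizer is $V\times F$, and $G$ satisfies \textup{(R1)} and \textup{(R2)}.
\end{lemma}

\begin{proof}
Faithfulness gives $C_G(V)=V\times F$. A normal subgroup not contained in $V\times F$ contains $V$ by irreducibility, and has an element with infinitely many $V$-conjugates. Hence a normal FC-subgroup lies in $V\times F$. Its projection to $F$ is trivial, so it is $\{e\}$ or $V$. Everything except (R1) follows.

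Let $N\trianglelefteq G$, and let $Q\trianglelefteq G$ consist of the elements with finitely many $N$-conjugates. Then $Q\cap N$ is a normal FC-subgroup. If it is trivial, $Q$ centralizes $N$. If it equals $V$, then (R1) for $G/F$ shows that both $Q$ and $N$ centralize $V$. So $Q=V\times(Q\cap F)$ and $N=V\times(N\cap F)$. The normal subgroups $Q\cap F$ and $N\cap F$ intersect trivially, and again $Q$ centralizes $N$.
\end{proof}

Next comes a variant of the usual construction of Toeplitz subshifts. Choose inductively finite abelian groups $Q_n$, $n\ge0$, and subsets $P_n\subseteq Q_n$ such that
\[|P_n|=2^{|\Lambda_n|}\le2^{-n}|Q_n|,\qquad\text{where }\Lambda_n=Q_0\oplus\dots\oplus Q_{n-1}.\]
The group $\Lambda=\bigcup_n\Lambda_n$ acts on $\{0,1\}^\Lambda$ by $(\lambda y)(\cdot)=y(\lambda+\cdot)$. For each non-empty set $C\subseteq\{0,1\}^{\Lambda_n}$ of words fix a surjection $P_n\to C$.

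Let $\mathcal C$ be the Cantor space of binary sequences $t=(t_n)_{n\ge0}$, and let $\mathcal Q\subseteq\mathcal C$ consist of the eventually zero sequences. Given $t$, define sets $B_n\subseteq\{0,1\}^{\Lambda_n}$ as follows. Put $B_0=\{0,1\}$. Let $\widetilde B_n$ be the set of $\Lambda_n$-translates of words in $B_n$. Put $C_n=B_n$ if $t_n=0$, and $C_n=\widetilde B_n$ if $t_n=1$. Then $B_{n+1}$ consists of all maps $Q_n\to C_n$ extending the fixed surjection $P_n\to C_n$, read as words on $\Lambda_{n+1}$. Set
\[Y_t=\{y\in\{0,1\}^\Lambda:(\lambda y)|_{\Lambda_n}\in\widetilde B_n\text{ for all }n\text{ and all }\lambda\in\Lambda\}.\]
Since $B_n$ depends only on $t_0,\dots,t_{n-1}$, the set $\{(t,y):y\in Y_t\}$ is compact. A family of open sets $O_\chi$ will be called measurable if $\{\chi:W\subseteq O_\chi\}$ is measurable for each compact open $W$.

\begin{lemma}\label{lem:toeplitz}
Let $\Lambda\curvearrowright(X,\mu)$ be the $(\frac12,\frac12)$-Bernoulli shift. All equivariant measurable maps from $X$ to the open subsets of $Y_t$ are a.e.\ constant if and only if $t\in\mathcal Q$.
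\end{lemma}

\begin{proof}
Suppose $t_k=0$ for $k\ge m$, and let $O_\chi$ be an equivariant family which is not a.e.\ empty. With positive probability $O_\chi$ contains a fixed non-empty cylinder $W=\{y\in Y_t:y|_{\Lambda_n}=w\}$, where $n\ge m$. After a translation, $w\in B_n$. Let $p\in P_n$ be mapped to $w$, and put $\Lambda'=\bigoplus_{k>n}Q_k$. For $k>n$, every word in $B_k$ shows $w$ at all positions $p+\lambda$ with $\lambda\in\Lambda'\cap\Lambda_k$. Since $\Lambda_{n+1}$ is finite, for each $y\in Y_t$ there is therefore $\gamma\in\Lambda_{n+1}$ such that $(\gamma+\lambda)y\in W$ for all $\lambda\in\Lambda'$. The infinite group $\Lambda'$ acts ergodically on $X$. So for a.e.\ $\chi$ and every $\gamma\in\Lambda_{n+1}$ there is $\lambda\in\Lambda'$ with $W\subseteq O_{(\gamma+\lambda)\chi}=(\gamma+\lambda)O_\chi$. Hence $O_\chi=Y_t$ almost everywhere.

Now let $t\notin\mathcal Q$. Choose $0=n_0<n_1<\cdots$ with $C_{n_j}=\widetilde B_{n_j}$ for all $j$. We construct measurable functions $f_j\colon X\to\{0,1\}$ such that the word $(f_j(\lambda\chi))_{\lambda\in\Lambda_{n_j}}$ lies in $\widetilde B_{n_j}$ for a.e.\ $\chi$. Start with $f_0=0$. Given $f_j$, choose a measurable fundamental domain for the essentially free action of the finite group $\Lambda_{n_{j+1}}$. For $\chi$ in this domain, $(f_j(\lambda\chi))_{\lambda\in\Lambda_{n_{j+1}}}$ is an array of words from $C_{n_j}$. For $k=n_j,\dots,n_{j+1}-1$ in turn, overwrite the positions whose $Q_k$-coordinate lies in $P_k$ with the prescribed words from $C_k$. After step $k$ we have an array of words from $B_{k+1}\subseteq C_{k+1}$. The final word lies in $B_{n_{j+1}}$, and we use it to define $f_{j+1}$ on $\Lambda_{n_{j+1}}\chi$. Then
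\[\mu\{f_{j+1}\ne f_j\}\le\sum_{n_j\le k<n_{j+1}}2^{-k},\]
so $f_j$ converges a.e.\ to a function $f$. Words in $\widetilde B_k$ restrict to words in $\widetilde B_n$ for $n\le k$. Thus $\varphi(\chi)=(f(\lambda\chi))_{\lambda\in\Lambda}$ defines an equivariant map $X\to Y_t$. Every word in $B_1$ contains both symbols, so $Y_t$ has no fixed point and $\varphi$ is not a.e.\ constant. Take $O_\chi=Y_t\setminus\{\varphi(\chi)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $V=\F_2[\Lambda]$. For each $n$ we have $V=\F_2[\Lambda_n]\otimes\F_2[\bigoplus_{k\ge n}Q_k]$. Let $\Gamma$ be the increasing union of the finite groups $GL(\F_2[\Lambda_n])\otimes1$. It acts doubly transitively on $V\setminus\{0\}$, and $\gamma-1$ has infinite rank for $\gamma\ne e$. By Example \ref{ex:irr}, $\Gamma\ltimes V$ has the ISR property. Moreover $\Gamma$ contains $\Lambda$, which acts on $\widehat V$ as the Bernoulli shift.

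For compact $T\subseteq\mathcal C$ put $Y_T=\{(t,y):t\in T,\ y\in Y_t\}$. Let $Z_T=\Gamma\times_\Lambda Y_T$ be the induced $\Gamma$-space, a disjoint union of copies of $Y_T$ indexed by $\Gamma/\Lambda$. Let $S$ be the finitary alternating group of a countably infinite set, and let $F_T$ be the group of compactly supported locally constant maps $Z_T\to S$. The group
\[G_T=\Gamma\ltimes(V\times F_T)\]
is countable and locally finite.

The normal subgroups of $F_T$ are the groups $F_T(O)$ of maps supported in an open set $O\subseteq Z_T$. Indeed, suppose that an element of a normal subgroup has constant value $s\ne e$ on a compact open set $W$. Taking commutators with maps that are constant on a compact open $W'\subseteq W$ and trivial elsewhere, and using the simplicity of $S$, we see that the subgroup contains $F_T(W)$. Each non-trivial $F_T(O)$ is perfect and is not an FC-group. So Lemma \ref{lem:ext} gives (R1) and (R2). In (R4) we need only consider $A=V$ and $N=V\times F_T(O)$, and $\theta$ kills the perfect group $F_T(O)$. So (R4) holds too.

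By Theorem \ref{thm:A}, $G_T$ has the ISR property if and only if (R3) holds for $A=V$. As $F_T$ acts trivially on $\widehat V$, an equivariant family of subgroups of $F_T$ consists almost surely of normal subgroups. Such families thus correspond to $\Gamma$-equivariant families of open subsets of $Z_T$. By restriction these correspond to $\Lambda$-equivariant families of open subsets of $Y_T$, and constant families correspond to constant ones.

If $T\subseteq\mathcal Q$, Lemma \ref{lem:toeplitz} shows that each such family is a.e.\ constant on each of the countably many fibres $Y_t$, hence a.e.\ constant. If $t\in T\setminus\mathcal Q$, we add the complement of the fibre $Y_t$ to a non-constant family in $Y_t$ and obtain a non-constant family in $Y_T$. Therefore
\begin{equation}\label{eq:red}
G_T\text{ has the ISR property}\iff T\subseteq\mathcal Q.
\end{equation}

Restriction of maps makes $G_T$ a quotient of $G_{\mathcal C}$ by a subgroup of $F_{\mathcal C}$. A given element of $F_{\mathcal C}$ lies in this subgroup exactly when $T$ misses a certain compact set, which is an open condition in the Vietoris topology. Fixing an epimorphism $\mathbf F\to G_{\mathcal C}$, we obtain a Borel map $T\mapsto R_T$ with $\mathbf F/R_T\cong G_T$. By a theorem of Hurewicz (see \cite[\S27.B]{Kec}), the compact subsets of $\mathcal Q$ form a complete coanalytic, hence non-Borel, subset of the space of compact subsets of $\mathcal C$. With \eqref{eq:red} this proves both assertions.
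\end{proof}

\section{Remarks on the four conditions and on direct products}\label{sec:remarks}

\begin{proposition}\label{prop:indep}
For each of \textup{(R1)--(R4)} there is an amenable group which fails it and satisfies the other three.
\end{proposition}

\begin{proof}
The groups $GL(\infty,\F_2)\ltimes\F_2^\infty$ (finitary matrices) and $\mathbb Q_{>0}\ltimes\mathbb Q$ each have exactly one non-trivial abelian normal subgroup. It is self-centralizing, so (R3) and (R4) hold. The first group satisfies (R2) and fails (R1), by Example \ref{ex:irr}. The second fails (R2) because of the even functions. It satisfies (R1), since a non-trivial normal subgroup $N$ contains $\mathbb Q$, and a non-trivial element has finitely many $N$-conjugates only if it lies in $\mathbb Q$ and $N=\mathbb Q$. The groups $G_T$ with $T\not\subseteq\mathcal Q$ fail only (R3).

For (R4) take $V=\F_2(x)$, $\Gamma=\F_2(x)^\times$ and the $\Gamma$-module $W=\Z[\Gamma]/(x-2)$. Let $F=S\wr W$, with $S$ as above. Every non-trivial normal subgroup of $F$ contains $\bigoplus_WS$. By Theorem \ref{thm:affine} and Lemma \ref{lem:ext}, $\Gamma\ltimes(V\times F)$ satisfies (R1) and (R2).

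The element $x$ acts ergodically on $\widehat V$. So a family as in (R3) is either a.e.\ trivial, or is the preimage of an equivariant family $H_\chi\le W$. If $w\in H_\chi$ with positive probability, then almost surely $w\in H_{x^j\chi}=2^jH_\chi\subseteq H_\chi$ for some $j\ge0$. This proves (R3).

Finally, write $\chi(x^j)=(-1)^{\varepsilon_j(\chi)}$ with $\varepsilon_j\in\{0,1\}$, and put $f=\exp(2\pi i\sum_{j\ge1}2^{-j}\varepsilon_j)$. Then $\sigma_x(f)=f^2$, so $1\mapsto f$ defines an equivariant homomorphism $W\to\U(V)$. Together with the inclusion of $V$ it gives $\theta\colon V\times F\to\U(V)/\T$. Since $f$ has a non-atomic distribution, its class is not in $\theta(V)$. So (R4) fails for $B=\{e\}$.
\end{proof}

In the first example the algebra witnessing the failure of (R1) is $L(\F_2^\infty)'$. It is thus the unique exotic subalgebra of \cite[Theorem~B]{ADJS}.

Generic conjugation also answers the question on products from \cite{AGHJ}. The factors have to be assumed infinite, because $\Z_2$ has the ISR property and $\Z_2\times\Z_2$ does not.

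\begin{proposition}\label{prop:prod}
If $G_1$ and $G_2$ are infinite groups with the ISR property, then $G=G_1\times G_2$ has the ISR property.
\end{proposition}

\begin{proof}
Both groups are ICC. Let $\M\subseteq L(G)$ be invariant and write $\M\cap L(G_i)=L(N_i)$. The expectation $E_1$ onto $L(G_1)=L(G_2)'$ preserves $\M$, since $E_1(y)$ lies in the $\|\cdot\|_2$-closed convex hull of the $G_2$-conjugates of $y$.

Let $x\in\M$ and $k=(a,b)\in\supp x$. As in Lemma \ref{lem:match}, the coefficient of $E_1(x^*\cdot\cj gx)\in L(N_1)$ at $a^{-1}\cdot\cj ga$ tends to $\sum_{c\in G_2}|x_{(a,c)}|^2>0$ along every generic ultrafilter on $G_1$. So the subgroup $\{g\in G_1:\cj ga\in aN_1\}$ belongs to the generic filter. This filter is proper and translation invariant, so the subgroup is all of $G_1$. The same argument applies to $b$, and hence $k$ is central modulo $N=N_1\times N_2$.

As $N\subseteq\M$, the element $E(k)k^{-1}$ depends only on the coset $kN$. It is therefore fixed by conjugation, so it is a non-zero scalar. Thus $k\in\M$. We have shown that $\supp\M\subseteq\M$, as required.
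\end{proof}

The groups $G_T$ are not finitely generated, which leaves the following open.

\begin{question}
Is the ISR property Borel in the space of finitely generated marked groups?
\end{question}

\end{document}
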